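# A short proof of linear last-iterate convergence for scale-invariant regret matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Huang proved that the last iterate of IREG-PRM⁺ converges to a single Nash equilibrium in every zero-sum matrix game. They also proved a closed-form linear rate near a unique equilibrium, under a condition on the limiting step size. We give a short, elementary and self-contained proof of both theorems. Convergence follows from one Fejér inequality. The rate follows from one first-order expansion, whose error is small relative to the payoff residual. The proof does not need uniqueness of the equilibrium. In a separate last section we show that, when the equilibrium is unique, convergence is linear without any step-size condition.

## 1. Setting and results

### 1.1 The algorithm

Let $A\in\mathbb R^{n_1\times n_2}$. Player 1 maximizes $x^\top Ay$ over probability vectors $x$, and player 2 minimizes it over probability vectors $y$. We write vectors of $\mathbb R^{n_1}\times\mathbb R^{n_2}$ in blocks, $z=(z_1,z_2)$, and the subscript $i$ always names a player.

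The Euclidean, $\ell_1$ and operator norms are $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|$. Vector inequalities and the positive part $[\cdot]_+$ are coordinatewise, and $\max v$ is the largest coordinate of $v$. Put
$$F(x,y)=(Ay,\,-A^\top x),\qquad \operatorname{gap}(x,y)=\max(Ay)+\max(-A^\top x).$$
The gap is nonnegative and vanishes exactly at the Nash equilibria, which exist by the minimax theorem.

Let $\mathcal Z$ be the set of $z\ge0$ with both blocks nonzero. For $z\in\mathcal Z$ put $\hat z=(z_1/|z_1|_1,\ z_2/|z_2|_1)$. One round of IREG-PRM⁺ [ZAS] sends the regret state $z\in\mathcal Z$ to $z'=\Phi(z)$, where
$$
\begin{aligned}
m&=F\hat z, & r_i&=z_i+m_i-\gamma_i\mathbf 1, & p&=[r]_+,\\
u&=F\hat p, & g_i&=u_i-m_i-\langle u_i-m_i,\hat p_i\rangle\mathbf 1,\quad & z'&=[r+g]_+ .
\end{aligned}
$$
The shift $\gamma_i$ is the unique number for which $|p_i|=|z_i|$. The strategy pair played is $\hat p$.

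A player with $z_i=0$ takes $\hat z_i$ and $\hat p_i$ to be uniform and sets $m_i=r_i=0$. The standard start is $z^1=0$, but we allow any $z^1\ge0$. Superscripts denote rounds.

### 1.2 The theorems

**Theorem A (convergence).** *In every game, one of the following holds.*

1. *The orbit enters $\mathcal Z$. Then each $|z_i^t|$ is nondecreasing with a finite limit $N_i$, and there is an equilibrium $e=(e_1,e_2)$ such that*
$$z_i^t\to N_i\,e_i/|e_i|,\qquad \hat z^t\to e,\qquad \hat p^t\to e .$$
2. *The orbit never enters $\mathcal Z$. Then $\hat p^t$ is eventually constant and equal to an equilibrium.*

An equilibrium $e$ is *strictly complementary* if no action outside its supports $S_1,S_2$ is a best response to it. Given such an $e$ and scales $c_1,c_2>0$, define
$$\bar z=(c_1e_1,c_2e_2),\qquad \eta=(c_1c_2)^{-1/2},\qquad B=A[S_1,S_2]-v^*\mathbf 1\mathbf 1^\top,$$
where $v^*$ is the value of the game. Let $M=\mathbb R^{S_1}\times\mathbb R^{S_2}$ be the subspace of vectors supported on $S=S_1\sqcup S_2$. For each nonzero singular value $\sigma$ of $B$, put
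$$\mu_\sigma=1-\eta^2\sigma^2+\mathrm i\,\eta\sigma,\qquad\text{so that}\qquad |\mu_\sigma|^2=1-\eta^2\sigma^2(1-\eta^2\sigma^2). \tag{1}$$
Let $\rho=\max_\sigma|\mu_\sigma|$. A maximum over no singular values is $0$.

**Theorem B (closed-form linear rate).** *Let $e$ be strictly complementary and let $c_1,c_2>0$.*

1. *$\Phi$ fixes $\bar z$ and maps all nearby states into $M$. The Jacobian of $\Phi|_M$ at $\bar z$ exists and is diagonalizable over $\mathbb C$. It has a pair of eigenvalues $\mu_\sigma,\overline{\mu_\sigma}$ for each nonzero $\sigma$, counted with multiplicity, and its other eigenvalues equal $1$. If $e$ is the only equilibrium, the fixed points in $\mathcal Z$ form the cone $\{(ae_1,be_2):a,b>0\}$, and the eigenspace of $1$ is the plane spanned by this cone.*
2. *$\rho<1$ if and only if $\eta\|B\|<1$, and $\rho>1$ if and only if $\eta\|B\|>1$.*
3. *Let $\rho<\theta<1$. There are a neighborhood $U$ of $\bar z$ and a constant $C$ with the following property. Every orbit with $z^{t_0}\in U$ converges to a fixed point $z^\infty$, the pair $\hat z^\infty$ is an equilibrium, and*
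$$|z^t-z^\infty|+\operatorname{gap}(\hat p^t)\le C\theta^{\,t-t_0}\qquad(t\ge t_0).$$

Theorem A is [LH, Theorem 3]. Theorem B contains all four parts of [LH, Theorem 4], which assumes in addition that $e$ is unique. Applying Theorem B at the limit given by Theorem A yields [LH, Corollary 1]: a run converges linearly if its limit is strictly complementary and satisfies $\eta\|B\|<1$.

### 1.3 Previous work

Zhang, Anagnostides and Sandholm [ZAS] introduced the algorithm. They proved constant regret and an $O(T^{-1/2})$ best-iterate rate, and observed linear last-iterate convergence in experiments. Li and Huang [LH] then proved the theorems above, and theirs is the only earlier proof we know of.

Related results concern the single-call variant, which predicts with the previous round's payoffs. Sullins and Kash [SK] proved that it converges to the equilibrium set. Nguyen, Anagnostides, Zhang and Sandholm [NAZS] proved convergence to a single equilibrium under alternating updates. Li and Huang [LH2] proved local rates for it, including at non-unique strictly complementary equilibria.

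### 1.4 What is new

The proof in [LH] uses eleven lemmas for the rate and more than a dozen further statements for convergence. Ours is Sections 2–4. It has two lemmas and uses only linear algebra, elementary limits and the minimax theorem. Three changes remove most of the work.

- **One Fejér inequality.** For large $\lambda$, the distance from $z^t$ to $\lambda e$ is nonincreasing for every equilibrium $e$. This gives boundedness, vanishing prediction steps and uniqueness of the limit together. It replaces the saturation equivalence, the continuity theory of $\Phi$, the fixed-point characterization and the analysis of $\omega$-limit sets.
- **A sandwich for the shift.** The implicitly defined $\gamma_i$ lies between two explicit payoffs. This replaces the implicit function theorem, analyticity and the differentiation of the round.
- **Contraction of the residual.** The fixed points are not isolated. To handle this, [LH] split the state around a moving fixed point, bound the variation of the Jacobian and the second derivatives, and run a coupled induction. We show instead that one fixed linear image $Lz$ of the state contracts and bounds the step length. None of those estimates is then needed, and the dimension of the fixed-point set plays no role.

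We keep several earlier ideas and prove each one here. Lemma 1, apart from its lower bound on $\gamma_i$, comes from [ZAS], as does the estimate for normalized vectors in Section 3. Pairing the state with an equilibrium is from [NAZS], as adapted in [LH], and our nearest-point step is a geometric form of their Cauchy–Schwarz argument. Support identification, the formula $I+L+L^2$, the weighted norm and the treatment of a player who stays at zero are from [LH]. Fejér monotonicity is the classical tool for extragradient methods with a small fixed step [K], and was used for regret matching with such a step in [C+].

Section 5 proves a further result, Theorem C, which to our knowledge is new. It is not used for Theorems A and B.

## 2. One round

For a player with $z_i\neq0$, put $d_i=p_i-z_i$ and $\beta_i=\langle m_i,\hat p_i\rangle-\gamma_i$. Since $p=[r]_+$,
$$m_i-\gamma_i\mathbf 1\le d_i,\quad\text{with equality on the support of }p_i. \tag{2}$$

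**Lemma 1.** *If $z_i\ne0$, then*
$$\beta_i=\frac{|d_i|^2}{2|p_i|_1},\qquad \langle m_i,\hat z_i\rangle\le\gamma_i\le\langle m_i,\hat p_i\rangle, \tag{3}$$
$$|z_i|^2\le|z_i'|^2\le|z_i|^2+|g_i|^2. \tag{4}$$

*Proof.* Drop the index $i$. Since $|p|=|z|$, we have $\langle p,d\rangle=\frac12|d|^2=-\langle z,d\rangle$. Pairing (2) with $p$ gives the formula for $\beta$, and hence the upper bound on $\gamma$. Pairing (2) with $z$ gives the lower bound.

By construction $g\perp p$. Therefore $|p|^2=\langle p,r+g\rangle\le\langle p,z'\rangle\le|p||z'|$. Also $0\le z'\le[p+g]_+$, so $|z'|^2\le|p+g|^2=|p|^2+|g|^2$. ∎

In particular, a nonzero block stays nonzero.

## 3. Proof of Theorem A

**Case 1: $z^\tau\in\mathcal Z$ for some $\tau$.** Put $\nu=\min_i|z_i^\tau|$ and fix a positive $\lambda\ge2n_1n_2\|A\|^2/\nu$. Consider any round $t\ge\tau$ and write $\beta=\beta_1+\beta_2$. We claim that, for every equilibrium $e$,
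$$|z'-\lambda e|^2\le|z-\lambda e|^2-\lambda\beta. \tag{5}$$
After expanding the squares, it suffices to show
$$\langle e,z'-z\rangle\ge\beta\qquad\text{and}\qquad |z'|^2-|z|^2\le\lambda\beta .$$

For the first inequality, note that
$$z_i'\ge r_i+g_i=z_i+u_i+\big(\beta_i-\langle u_i,\hat p_i\rangle\big)\mathbf 1 .$$
Pair this with $e_i$ and sum over $i$. The inequality follows because $\langle u,\hat p\rangle=0$ and $\langle e,u\rangle=e_1^\top A\hat p_2-\hat p_1^\top Ae_2\ge0$.

For the second, we use $\|I-\mathbf 1x^\top\|\le\sqrt n$ for every probability vector $x\in\mathbb R^n$. By convexity it suffices to check this at a vertex, where $|v-v_k\mathbf 1|^2\le\sum_{l<l'}(v_l-v_{l'})^2\le n|v|^2$. Let $j$ be the opponent of $i$. Then
$$g_i=(I-\mathbf 1\hat p_i^\top)(u_i-m_i),\qquad u-m=F(\hat p-\hat z),\qquad \hat p_j-\hat z_j=\frac{(I-\hat z_j\mathbf 1^\top)\,d_j}{|p_j|_1}.$$
Since $|p_j|_1\ge|z_j|\ge\nu$, formula (3) gives $|g_i|^2\le n_1n_2\|A\|^2|d_j|^2/|p_j|_1^2\le\lambda\beta_j$. Summing (4) over $i$ completes the proof of (5).

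By (5), the orbit is bounded and $\beta^t\to0$. So $|z_i^t|$ has a finite positive limit $N_i$ by (4), and $d^t=p^t-z^t\to0$ by (3).

Let $\bar z$ be a cluster point of the orbit, and put $e_i=\bar z_i/|\bar z_i|_1$. By (2) and (3), $m_i\le\langle m_i,\hat p_i\rangle\mathbf 1+d_i$. Along a subsequence tending to $\bar z$, this becomes $(Fe)_i\le\langle(Fe)_i,e_i\rangle\mathbf 1$. Thus $e$ is an equilibrium.

By (5) for this $e$, all cluster points are at the same distance from $\lambda e$. They also all have block norms $N_1,N_2$. On the sphere of radius $N_i$ about the origin, the unique point nearest to $\lambda e_i$ is $N_ie_i/|e_i|=\bar z_i$. Hence $\bar z$ is the only cluster point, and both $z^t$ and $p^t$ converge to it.

**Case 2: some block, say $z_1$, is zero forever.** A player who stays at zero has $g_i\le0$, so its uniform strategy is a best response in every round. If both players stay at zero, we are done.

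Otherwise, once $z_2\ne0$, the payoff $m_2=u_2=\ell$ is a fixed vector. Then $g_2=0$, and $z_2'=p_2=[z_2+\ell-\gamma_2\mathbf 1]_+$ has constant norm. By (3), $\gamma_2\le\max\ell$. A coordinate at which $\ell$ is maximal is bounded and grows by $\max\ell-\gamma_2^t$ in round $t$, so $\gamma_2^t\to\max\ell$. Hence the coordinates at which $\ell$ is not maximal are zero from some round on.

After that round no coordinate decreases and the norm is constant. So $z_2=p_2$ is constant, and it is supported on best responses. ∎

## 4. Proof of Theorem B

Adding a constant to all entries of $A$ changes neither the iterates nor the gap, so assume $v^*=0$. Then $Fe$ is zero on $S$ and negative off $S$. In particular $Be_2=0$ and $B^\top e_1=0$. Define linear maps on $M$ by
$$Lw=\big(Bw_2/c_2,\ -B^\top w_1/c_1\big),\qquad J=I+L+L^2 .$$
Note that $L\bar z=0$.

A subscript $S$ denotes restriction to $S$. The symbol $o(|Lz|)$ denotes a quantity of size at most $\varepsilon(z)|Lz|$, where $\varepsilon(z)\to0$ as $z\to\bar z$. Such a quantity vanishes when $Lz=0$.

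**Lemma 2.** *As $z\to\bar z$ in $\mathcal Z$, both $p$ and $z'$ tend to $\bar z$ and eventually lie in $M$, with $z'=p+g_S$. As $z\to\bar z$ in $M$,*
$$p=z+Lz+o(|Lz|),\qquad g_S=L^2z+o(|Lz|),\qquad \operatorname{gap}(\hat p)=O(|Lz|), \tag{6}$$
*and therefore*
$$z'=Jz+o(|Lz|). \tag{7}$$

*Proof.* We have $m\to Fe$. By (3), $\langle m_i,\hat z_i\rangle\le\gamma_i\le\max m_i$, and both ends tend to $0$. Thus $r\to\bar z+Fe$, a vector that is positive on $S$ and negative off $S$. It follows that $p\to\bar z$, $u\to Fe$ and $g\to0$, so $r+g$ has the same limit as $r$. Near $\bar z$, both clippings therefore just delete the coordinates off $S$. This proves the first sentence.

For $w\to\bar z$ in $M$ we have $|w_i|_1\to c_i$, so
$$(F\hat w)_S=\big(Bw_2/|w_2|_1,\ -B^\top w_1/|w_1|_1\big)=Lw+o(|Lw|).$$
The $i$-th block of this vector is orthogonal to $e_i$. Its inner product with any vector tending to $e_i$ is therefore $o(|Lw|)$.

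Now let $z\in M$ and take $w=z$. Then $m_S=Lz+o(|Lz|)$, and both bounds on $\gamma_i$ in (3) are $o(|Lz|)$. This gives the formula for $p$.

Next take $w=p$, noting that $Lp=Lz+L^2z+o(|Lz|)=O(|Lz|)$. We get $u_S=Lz+L^2z+o(|Lz|)$ and $\langle u_i-m_i,\hat p_i\rangle=o(|Lz|)$. This gives the formula for $g_S$.

Finally, $u$ is negative off $S$, so $\operatorname{gap}(\hat p)=\max u_1+\max u_2\le2|u_S|=O(|Lz|)$. ∎

**Parts 1 and 2.** Since $Lz=L(z-\bar z)$, equation (7) shows that $\bar z$ is fixed and that $J$ is the Jacobian of $\Phi|_M$ there.

The map $L$ is skew-adjoint for the inner product $\langle\cdot,\cdot\rangle_*$ with norm
$$|w|_*^2=|w_1|^2/c_1+|w_2|^2/c_2,$$
and $L^2=-\eta^2\operatorname{diag}(BB^\top,B^\top B)$. So $M=\ker L\oplus\operatorname{ran}L$, and the nonzero eigenvalues of $L$ are the pairs $\pm\mathrm i\eta\sigma$. Hence $J$ is normal for this inner product. It is the identity on $\ker L$, and on $\operatorname{ran}L$ it has the non-real eigenvalues $\mu_\sigma,\overline{\mu_\sigma}$. In particular,
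$$|Jw|_*\le\rho\,|w|_*\qquad(w\in\operatorname{ran}L). \tag{8}$$
By (1), $|\mu_\sigma|-1$ has the sign of $\eta\sigma-1$, which proves part 2.

Suppose $e$ is the only equilibrium. Every point of the cone is fixed, because $c_1,c_2$ were arbitrary. Theorem A, applied to a constant orbit, shows that there are no other fixed points in $\mathcal Z$. The cone lies in $\ker L$. Conversely, by (7), every point of $\ker L$ near $\bar z$ is fixed and so lies in the cone. Thus $\ker L$ is the plane spanned by the cone.

**Part 3.** Applying $L$ to (7) gives
$$Lz'=J(Lz)+o(|Lz|). \tag{9}$$
By (8), (9) and Lemma 2, there are $\delta,K>0$ such that every $z\in M$ with $|z-\bar z|<\delta$ lies in $\mathcal Z$ and satisfies
$$z'\in M,\qquad |Lz'|_*\le\theta\,|Lz|_*,\qquad |z'-z|+\operatorname{gap}(\hat p)\le K|Lz|_* . \tag{10}$$
For these $z$, the triangle inequality gives $V(z')\le V(z)$, where
$$V(z)=|z-\bar z|+\frac{K}{1-\theta}\,|Lz|_* .$$
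So the set $\{z\in M:V(z)<\delta\}$ is forward invariant. By the first sentence of Lemma 2, $\Phi$ maps all states in some bounded neighborhood $U$ of $\bar z$ into this set.

If $z^{t_0}\in U$, then (10) applies in every later round and gives
$$|z^{t+1}-z^t|+\operatorname{gap}(\hat p^t)\le\delta\,\theta^{\,t-t_0-1}\qquad(t>t_0).$$
Summing the geometric series gives a limit $z^\infty$ and the stated bound. The round $t_0$ is covered by enlarging $C$, since $U$ and the gap are bounded.

The limit satisfies $V(z^\infty)<\delta$ and $Lz^\infty=0$, so it is fixed by (10). By Theorem A, $\hat z^\infty$ is an equilibrium. ∎

This completes the proof of the theorems of Li and Huang.

## 5. A by-product: removing the step-size condition

The condition $\eta\|B\|<1$ concerns the limit of the run, and it can fail. Li and Huang give a run whose limit has $\eta\|B\|>1$, and they leave open whether convergence can be sublinear when $\eta\|B\|=1$. The recursion (9) lets us treat both cases.

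We use one classical fact: every matrix game has a strictly complementary equilibrium [GT]. A unique equilibrium is therefore strictly complementary.

**Theorem C.** *If the game has a unique equilibrium, then every run converges linearly. Precisely, either the gap is eventually zero, or $z^t$ has a limit $\bar z\in\mathcal Z$ and, with $\eta$ evaluated at $\bar z$,*
$$|z^t-\bar z|+\operatorname{gap}(\hat p^t)=O(\theta^t)\qquad\text{whenever}\quad\max\{|\mu_\sigma|:\eta\sigma<1\}<\theta<1 .$$
*The implied constant depends on the run and on $\theta$.*

*Proof.* By Theorem A and Lemma 2, we may assume that $z^t\to\bar z$ within $M$. Put $w^t=Lz^t$, so that $w^t\to0$. If $w^t=0$ at a sufficiently late round, the orbit is constant from then on. So assume $w^t\ne0$ for all large $t$.

*Step 1: one modulus dominates.* This is Poincaré's argument for difference equations [P]. Let $0<\kappa_1<\kappa_2<\cdots$ be the distinct values of $|\mu_\sigma|$. Let $\alpha_k^t$ be the $*$-norm of the component of $w^t$ in the corresponding spectral subspace of $J$ on $\operatorname{ran}L$. By (9) and normality,
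$$\alpha_k^{t+1}=\kappa_k\alpha_k^t+o\big(\max_l\alpha_l^t\big).$$
Hence the largest index maximizing $\alpha_k^t$ is eventually nondecreasing in $t$, and so eventually equal to a constant $k$.

For $l\neq k$, the ratio $R_t=\alpha_l^t/\alpha_k^t\le1$ satisfies $R_{t+1}=(\kappa_l/\kappa_k)R_t+o(1)$. Taking upper limits gives $R_t\to0$. Thus $|w^{t+1}|_*/|w^t|_*\to\kappa_k$, and $\kappa_k\le1$ because $w^t\to0$.

If $\kappa_k<1$ the theorem follows, since steps and gaps are $O(|w^t|)$. It remains to rule out $\kappa_k=1$. In that case the dominant subspace $W$ is the eigenspace of $D=\operatorname{diag}(BB^\top,B^\top B)$ for the eigenvalue $\eta^{-2}$. On $W$ we have $L^2=-I$, so $J=L$ and $J^2=-I$.

*Step 2: a second-order expansion.* Write $z=h+v$ with $h=(ae_1,be_2)\in\ker L$ and $v\in\operatorname{ran}L$. Then $h_i\perp v_i$. Let $\Pi$ be the orthogonal projection onto $W$ and put $\zeta=\Pi z$. Since $L$ is invertible on its range, Step 1 gives $v=\zeta+o(|\zeta|)$ along the orbit.

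On $M$ near $\bar z$, the shift $\gamma_i$ is the smaller root of the quadratic equation $|(z_i+m_i-\gamma\mathbf 1)_{S_i}|^2=|z_i|^2$. This root is simple, since the derivative there is $-2|p_i|_1$. So $\Phi|_M$ is smooth near $\bar z$. Let $Q$ be the quadratic term of its Taylor expansion at $\bar z$.

Let $J_h$ and $|\cdot|_h$ be the Jacobian and the weighted norm of Section 4 at the fixed point $h$. As $h\to\bar z$, Taylor's formula at $h$ gives $z'=h+J_hv+Q(\zeta)+o(|\zeta|^2)$. Since $J_h$ commutes with $D$, projecting onto $\ker L=\ker D$ and onto $W$ gives
$$h'=h+O(|\zeta|^2),\qquad \zeta'=J_h\zeta+\Pi Q(\zeta)+o(|\zeta|^2).$$

Put $s_t=|\zeta^t|_{h^t}$ and $q_t=c_1c_2/(a_tb_t)$, where $h^t=(a_te_1,b_te_2)$. Passing from the norm at $h^t$ to the norm at $h^{t+1}$ costs only $O(s_t^3)$. So, by (1) at $h^t$,
$$s_{t+1}=\sqrt{1+q_t(q_t-1)}\;s_t+f(\zeta^t)+o(s_t^2),\qquad f(\zeta)=\frac{\langle J\zeta,\Pi Q(\zeta)\rangle_*}{|\zeta|_*}. \tag{11}$$
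The function $f$ is odd, continuous and positively homogeneous of degree two. Also $s_{t+1}/s_t\to1$, and $\zeta^{t+2}=-\zeta^t+o(s_t)$ because $J^2=-I$ on $W$. Hence four consecutive values of $f$ sum to $o(s_t^2)$.

*Step 3: norm growth makes this mode expand.* Below, $c$ denotes positive constants and $t$ is large. Put $T_t=\sum_{j\ge t}s_j^2$. Since $z'=p+g_S$ and $g_S\perp p$, formula (6) gives
$$|z^{t+1}|^2-|z^t|^2=|g_S^t|^2\ge c\,s_t^2 .$$
Therefore $|\bar z|^2-|z^t|^2\ge cT_t$. As $|h_i^t|\le|z_i^t|\le|\bar z_i|$, it follows that
$$q_t=\frac{|\bar z_1||\bar z_2|}{|h_1^t||h_2^t|}\ge\frac{|\bar z_1||\bar z_2|}{|z_1^t||z_2^t|}\ge1+cT_t .$$
Adding (11) over four consecutive rounds now yields
$$s_{t+4}-s_t\ge c\,T_ts_t-o(s_t^2). \tag{12}$$
Drop the first term on the right and sum over $t,t+4,t+8,\dots$. Since $s_t\to0$, this gives $s_t=o(T_t)$. The right side of (12) is then positive, so $s_{t+4}>s_t>0$ for all large $t$. This contradicts $s_t\to0$. ∎
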